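\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{t_{\rm w}}

\title{\bf Activated aging and effective temperatures\\
of a finite-size $p$-spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat-bath dynamics of the Ising $p$-spin model with $N$ spins and
odd $p\gg\log N$, at times exponentially large in $N$. Simulations by Crisanti
and Ritort suggested that in such activated regimes the configurational entropy
$s_c(e)$ fixes the violation of the fluctuation-dissipation theorem. We prove
three results. 1) The inherent structure energy decays logarithmically, and the
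correlation ages according to the arcsine law of exponent $Ts_c'(e)$. For
heat-bath or Metropolis spin flips, such a law was known only for independent
energies. 2) The response to a perturbation of the couplings of strength $h$
obeys an exact relation. For $N^{-1/2}\ll h\ll1$ it is the one-step law with
$1/T_{\rm eff}=s_c'(e)$, and for weaker fields it has an explicit extra term.
3) The magnetization of the same aging system responds at the bath temperature.
\end{abstract}

Mean-field theory describes an aging glass by taking $N\to\infty$ before the
long-time limit. Slow modes then respond at an effective temperature \cite{CK}
given by the slope of the configurational entropy \cite{MON}. This order of
limits excludes the crossing of extensive barriers. Crisanti and Ritort
\cite{CR} proposed to recover such events by keeping $N$ finite and waiting for
times with $\log t\sim N$. They simulated the Random Orthogonal Model with
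$N=300$ and followed its inherent structures (IS), the local minima reached by
descent \cite{SW}. Their plots of response against correlation had an aging
branch of slope $1/T_{\rm eff}=s_c'(e)$, where $e$ is the current IS energy per
spin. To our knowledge this relation has not been derived from a microscopic
dynamics in that regime.

Later analytical work has centred on Bouchaud's trap model \cite{BD}. Its
linear response is known, but depends on a postulated coupling between field
and rates. The fluctuation-dissipation plot is in general curved
\cite{BD,FS,RIT}. Trap-model aging has been proved for random hopping
dynamics, both in the Random Energy Model (REM) \cite{BBG} and in correlated
landscapes \cite{BBC}. There the trajectory is a simple random walk that
ignores the energy. For spin flips that feel energy differences, the strongest
result we know is Gayrard's arcsine law for the Metropolis REM \cite{GAY},
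which followed work of \v Cern\'y and Wassmer \cite{CW}. It uses the
independence of the energies and does not treat the response. The REM does not
directly determine the activated dynamics of $p$-spin models \cite{BAB}, for
which there are simulations \cite{SC} and bounds on the mixing time \cite{KW}.

In this Letter we prove aging for heat-bath dynamics in a correlated $p$-spin
landscape, and we compute the response. For a perturbation of the couplings
applied at time $\tw$, the susceptibility $\chi$ and the correlation $C$ of the
perturbed system satisfy
\begin{equation}\label{main}
\chi=s_c'(e)\,(1-C)-\frac1T\,\frac{\partial C}{\partial\log(t-\tw)} .
\end{equation}
The last term lies between $0$ and $1/(h\sqrt{2\pi N})$, and the law of
Ref.~\cite{CR} is exact for $N^{-1/2}\ll h\ll1$. That law is not universal,
since for a magnetic field we find the slope $1/T$.

The model is
\begin{equation}
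H(\sigma)=N^{(1-p)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\,
\sigma_{i_1}\cdots\sigma_{i_p},\qquad p\ \text{odd},\quad p/\log N\to\infty,
\end{equation}
with $\sigma_i=\pm1$ and independent standard Gaussian couplings. If $q$ is the
overlap, the covariance of $H(\sigma)$ and $H(u)$ is $N\xi_\sigma(u)$, where
$\xi_\sigma(u)=q(\sigma,u)^p$. Energies decorrelate over about $N/p$ flips, so
for $p\ll N$ the valleys are wide and smooth. The configuration $\sigma_t$
jumps from $u$ to a neighbour $v$ at rate $w(v)/[w(u)+w(v)]$, where
$w=e^{-\beta H}$ and $\beta=1/T$. Its IS $\sigma^0_t$ is obtained by any fixed
rule of single-flip descent. We quench from infinite temperature at $t=0$ and
observe the system on the scale
\begin{equation}\label{scale}
t_N=e^{\beta\eps N},\qquad 0<\eps<\min(\beta,\sqrt{2\log2}) .
\end{equation}
The upper limit is minus the equilibrium energy per spin. With the large-$p$
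configurational entropy $s_c(e)=\log2-e^2/2$ \cite{GM}, put
\[
x=Ts_c'(-\eps)=T\eps\in(0,1),\qquad \Omega=e^{Ns_c(-\eps)} .
\]
We write $P_u,E_u$ for the dynamics started at $u$ in a given sample, and $\E$
for averages that include the disorder. The sign $\sim$ means that a ratio
tends to one, uniformly in the configurations involved.

\medskip
{\em Relaxation of the energy.} The first result is a logarithmic decay.

\begin{theorem}\label{T1}
At $t=st_N$, with $s>0$ fixed, both $H(\sigma_t)/N$ and $H(\sigma_t^0)/N$ tend
to $-\eps$ in probability. That is, $e(t)=-(T/N)\log t+o(1)$.
\end{theorem}

The proof reduces the dynamics to a trap model in six lemmas, which also serve
for the two-time quantities. The escape rate from a valley is never computed.
We bound it only up to a factor $e^{o(N)}$, and obtain the exact distribution
of lifetimes from a Gaussian shift.

For later use we allow $w=e^{-\beta H+U}$, where $U$ is deterministic, odd in
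$\sigma$, and $\max|U|=o(N)$. We also let $\beta$ and $\eps$ depend on $N$,
provided their limits satisfy (\ref{scale}).

As in the potential theory of metastability \cite{BH}, view the cube as an
electric network with resistances $1/c(u,v)=1/w(u)+1/w(v)$. Let
$\cE(f)=\sum_{\rm edges}c\,(\nabla f)^2=\langle f,Kf\rangle$, so that the
generator is $-w^{-1}K$. Following Refs.~\cite{CW,GAY} we introduce a
{\it fast time}. It advances at rate $m/w$, where $m=w/(1+w)$. In fast time the
generator is $-m^{-1}K$. The stationary law is $\pi=m/2^{N-1}$, because
$m(u)+m(-u)=1$.

Let a {\it bell} ring at rate $\eta\le1$ in fast time, with no effect on the
motion. The local time at $v$ is the real time spent there divided by $w(v)$.
Its mean up to the first bell, starting from $u$, is $G(u,v)$ with
$G=(K+\eta m)^{-1}$. Define
\begin{equation}\label{kappa}
\kappa_\sigma=\frac1{G(\sigma,\sigma)}
=\min\Big\{\cE(f)+\eta\sum mf^2:\ f(\sigma)=1\Big\}\ge\eta m(\sigma).
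\end{equation}
This is the conductance from $\sigma$ to a ground joined to every $u$ by a
conductance $\eta m(u)$. Since $\eta\sum_uG(\sigma,u)m(u)=1$,
\begin{equation}\label{hit}
P_\pi(\text{hit $\sigma$ before the bell})=\kappa_\sigma/(\eta2^{N-1}).
\end{equation}
We also use three standard facts \cite{LP}. The effective resistance is the
least dissipation of a unit flow (Thomson's principle). The optimal flow is at
most one on every edge. The effective resistance is a metric.

\begin{lemma}\label{L1}
There are $\Lambda_0=e^{o(N)}$ and a good event for $H$, whose complement has
superexponentially small probability, on which $\max|H|\le N^2$ and
\begin{equation}\label{poinc}
\max_\sigma\kappa_\sigma\le\Lambda,\qquad
\sum m\,(f-\pi f)^2\le\Lambda\,\cE(f)
\end{equation}
for all $f$, all $\eta\le1$ and all $\Lambda\ge\Lambda_0e^{2\max|U|}$.
\end{lemma}

\begin{proof}
It suffices to take $U=0$. Fix a small $a>0$ and a large integer $k$. Choose
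$\gamma>0$ such that a Hamming ball of radius $\gamma N$ has
$|B_{\gamma N}|\le e^{a^2N/6}$ points. Consider $k$ centred Gaussian variables
with variances at most $N$ and covariances at most $o(N)$. The tail of their
sum shows that they all exceed $aN$ with probability at most $e^{-ka^2N/3}$.

Suppose the component of $\{H\le-aN\}$ containing some $\sigma$ leaves
$B_{\gamma N}(\sigma)$. It then contains $k$ points of that ball at mutual
distances at least $\lfloor\gamma N/k\rfloor$. This has probability at most
$2^N|B_{\gamma N}|^ke^{-ka^2N/3}\le2^Ne^{-ka^2N/6}$. Otherwise, insert in
(\ref{kappa}) the indicator of the component, or of $\{\sigma\}$ if
$H(\sigma)>-aN$. This gives
$\kappa_\sigma\le|B_{\gamma N}|(Ne^{\beta aN}+1)$.

For the second inequality we use paths, as was done for the REM in
Ref.~\cite{FIKP}. For each pair $u,v$ at distance at most $2N/3$, fix $3k$
disjoint blocks of $\lfloor\gamma N/9k\rfloor$ sites on which they agree. Each
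block defines a route of length at most $N$, in three parts: flip the block,
flip the disagreeing spins from left to right, and flip the block back. The
middle part fails if $H>aN$ somewhere on it. The first part fails if
$H-H(u)\xi_u>aN$ somewhere on it, and the last part fails likewise with $v$ in
place of $u$.

Points on different middle parts are at extensive distance, so their covariance
is at most $o(N)$. Points on different first parts, with overlaps $q_1,q_2$
with $u$, have mutual overlap $q_1+q_2-1\le q_1q_2$. The values of
$H-H(u)\xi_u$ at these points therefore have nonpositive covariance. So,
outside probability $4^NN^{O(k)}e^{-ka^2N/3}$, each kind of failure affects
fewer than $k$ routes of every pair. Every pair then has a {\it clean} route,
along which $H\le\max(H(u),H(v),0)+aN$. By Cauchy--Schwarz,
\[
m(u)m(v)\,[f(u)-f(v)]^2\le2Ne^{\beta aN}\sum_{\rm route}c\,(\nabla f)^2 .
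\]
Sum over the pairs. A vertex lies on at most $(N+1)2^N$ left-to-right paths, so
an edge is used at most $(N+1)2^N|B_{\gamma N}|$ times. Let $f_0$ be a
$\pi$-median of $f$. For each $u$, the allowed $v$ with
$|f(u)-f(v)|\ge|f(u)-f_0|$ have $\pi$-mass at least $1/3$. Hence
$\sum m(f-f_0)^2\le12N(N+1)|B_{\gamma N}|e^{\beta aN}\cE(f)$. Finally let
$a\to0$ and $ka^2\to\infty$ slowly enough with $N$, and take $\Lambda_0$ at
least equal to this constant.
\end{proof}

Choose an integer $r=o(N)$ with $rp/(N\log N)\to\infty$. Then
\begin{equation}\label{far}
|\xi_\sigma|\le N^{-6}\quad\text{at distance at least $r$ from both $\sigma$ and $-\sigma$.}
\end{equation}
Enlarge $\Lambda_0$ so that it exceeds $|B_{4r}|$ and $e^{N^{2/3}}$. Take any
$\Lambda=e^{o(N)}$ allowed by Lemma~\ref{L1}, and set
\[
\eta=\Lambda^{-3},\qquad\delta=(N^{-1}\log\Lambda)^{1/3}\to0 .
\]
A quantity is {\it negligible} if it is smaller than every fixed power of
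$1/\Lambda$. An example is $e^{-\delta^2N/2}$. By (\ref{poinc}), after a fast
time $\Lambda^2\ll1/\eta$ the law is $(1+o(1))\pi$, from any starting point.

Let $\cD=\{H\le-\eps N/2\}$. Outside $\cD$ we have $w/m\le t_N^{1/2+o(1)}$, so a
fast time $e^{o(N)}$ spent there costs a real time $o(t_N)$. Call $\sigma$
{\it regular} if
\begin{enumerate}
\item[(R1)] $|H(\sigma)+\eps N|\le\delta N$;
\item[(R2)] $|H-H(\sigma)\xi_\sigma|\le\delta N$ on $B_{3r}(\sigma)$;
\item[(R3)] $P_\sigma(\text{hit }\cD\setminus B_r(\sigma)\text{ before the bell})\le1/N$.
\end{enumerate}
The last condition excludes channels that lead directly from one valley to
another.

\begin{lemma}\label{L2}
The mean of $\Omega^{-1}\sum_\sigma\min(1,w(\sigma)/t_N)$ is at most
$\Lambda^{O(1)}$. The contribution of irregular $\sigma$ to it is negligible.
\end{lemma}

\begin{proof}
Dropping $U$ from the summand costs a factor $\Lambda$. In the variable
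$y=H(\sigma)+\eps N$, the Gaussian density times $\min(1,e^{-\beta y})$ is at
most $e^{-\eps^2N/2}e^{-\min(\eps,\beta-\eps)|y|}$. This proves the first claim
and deals with (R1).

Now choose $\sigma$ uniformly and condition on a value of $H(\sigma)$ that
satisfies (R1). We show that (R2) and (R3) fail with negligible probability.
For (R2) a union bound gives $2\Lambda e^{-\delta^2N/2}$. For (R3) write
\[
H=\tilde H+[H(\sigma)-\tilde H(\sigma)]\,\xi_\sigma ,
\]
where $\tilde H$ is an unconditioned sample independent of $\sigma$. We may
assume that $\tilde H$ is good. Put $S=B_r(\sigma)\cup B_r(-\sigma)$ and
$\cF=\{\tilde H\le-\eps N/3\}$. By (\ref{far}), (R2) and oddness,
$\cD\setminus B_r(\sigma)\subset\cF$. Let $\psi(v)$ be the probability of
hitting $\cF$ before the bell, starting from $v$.

In the landscape $\tilde H$, eq.~(\ref{hit}) gives
$\sum\tilde m\tilde\psi\le\Lambda^4|\cF|$, and
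$\E|\cF|\le2^Ne^{-\eps^2N/18}$. There are at most $2\Lambda$ points $v$ within
distance one of $S$, each uniformly distributed. By Markov's inequality,
outside a negligible probability all of them satisfy
\[
|\tilde H(v)|\le\delta N,\qquad \tilde w(v)\tilde\psi(v)\le e^{-\eps^2N/40}.
\]
In particular $\cF$ does not meet $S$.

Let $H'$ equal $H$ at distance less than $r$ from $\pm\sigma$, and $\tilde H$
elsewhere. In $H'$, decompose a path from $\sigma$ to $\cF$ at its last exit
from $S$. The mean number of jumps along a boundary edge $(u,v)$ is at most
$G(\sigma,\sigma)c(u,v)\le2\tilde w(v)/\eta$. The rest of the path sees only
the rates of $\tilde H$. Thus $\psi(\sigma)\le\Lambda^{O(1)}e^{-\eps^2N/40}$
in $H'$.

It remains to pass from $H'$ to $H$. They differ by at most $N^{-3}$, by
(\ref{far}). Interpolate linearly, and let $g$ be the Green function from
$\sigma$, killed at the bell and on $\cF$. Differentiating
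$(K+\eta m)\psi=0$, which holds off $\cF$, gives
\[
\dot\psi(\sigma)=-\sum\dot c\,\nabla g\,\nabla\psi-\eta\sum\dot m\,g\psi ,
\qquad |\dot c|/c,\ |\dot m|/m\le\beta N^{-3}.
\]
We have $\eta\sum mg\psi\le1$. We bound the other sum by an entropy production,
in the spirit of Ref.~\cite{CDK}. On an edge $(u,v)$ put
$\hat g=g(u)+g(v)+2^{1-N}$. The logarithmic mean is at most the arithmetic
mean, and $Kg\le{\bf 1}_\sigma$ off $\cF$. Hence
\[
\sum c\,(\nabla g)^2/\hat g\le\tfrac12\big\langle Kg,\log(1+2^Ng)\big\rangle
\le\tfrac12\log(1+2^{N+1}/\eta)=O(N).
\]
Next, $\sum c\,[g(u)+g(v)](\nabla\psi)^2\le1$, since it is a mean sum of
squared jumps of a martingale with values in $[0,1]$. Also
$\cE(\psi)\le\eta2^{N-1}$, by comparison with the constant function. So
$\sum c\,\hat g(\nabla\psi)^2\le2$. Cauchy--Schwarz now gives
$|\dot\psi(\sigma)|=O(N^{-5/2})$, and (R3) follows.
\end{proof}

For any $\sigma$ define a weight and a lifetime, the latter in units of $t_N$:
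\[
W_\sigma=\sum_{u\in B_{2r}(\sigma)}w(u),\qquad
\tau_\sigma=\frac{W_\sigma}{\kappa_\sigma t_N}.
\]
The {\it core} of a regular $\sigma$ is $\cC_\sigma=\cD\cap B_{3r}(\sigma)$,
and its {\it bottom} is $\{\xi_\sigma\ge1-\sqrt\delta\}$.

\begin{lemma}\label{L3}
On the good event, let $\sigma$ be regular.
\begin{enumerate}
\item[(i)] The core lies in $B_r(\sigma)$ and contains the bottom. The bottom
carries all but a negligible fraction of the weight of $B_{3r}(\sigma)$, and
$W_\sigma=t_Ne^{o(N)}$.
\item[(ii)] Every $u\in\cC_\sigma$ is joined to $\sigma$ by a path of
resistance at most $t_N^{-1/3}$. Moreover $W_u\sim W_\sigma$ and
$\kappa_u\sim\kappa_\sigma$.
\item[(iii)] For bounded $\theta$, the shift $H\to H-\theta T\xi_\sigma$
multiplies $W_\sigma$ by $e^\theta+o(1)$ and $\kappa_\sigma$ by $1+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) and (R2), $\xi_\sigma\ge1/2-O(\delta)$ on the core, and
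$H\ge H(\sigma)+\delta N$ on $B_{3r}(\sigma)$ outside the bottom. These bounds
and (R2) give (i). Along a shortest path from $\sigma$ to $u\in\cC_\sigma$ the
function $\xi_\sigma$ decreases, so $w\ge t_N^{1/2-o(1)}$ on that path. The
triangle inequality then gives
$|1/\kappa_u-1/\kappa_\sigma|\le t_N^{-1/3}\ll1/\Lambda$. Also
$\cC_\sigma\subset B_{2r}(u)\subset B_{3r}(\sigma)$. This proves (ii).

The claim on $W_\sigma$ in (iii) follows from (i). For $\kappa_\sigma$, which
lies in $[\eta/2,\Lambda]$, make the shift in three steps. Where
$|\xi_\sigma|\le\sqrt\delta$, weights change by a factor $1+o(1)$, and so does
$\kappa_\sigma$. At the points with $\xi_\sigma>\sqrt\delta$, which number at
most $\Lambda$, $1/w$ is negligible. The resistances $1/c$ and
$(1+1/w)/\eta$ change by a negligible total, and so does $1/\kappa_\sigma$ by
Thomson's principle. At the antipodes of these points $w$ is negligible. The
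conductances change by a negligible total, and so does $\kappa_\sigma$ by
(\ref{kappa}), whose minimiser lies in $[0,1]$.
\end{proof}

By (i), two cores are either equal or disjoint. We label each core by its
lowest regular point $i$, called a {\it trap}. The lifetimes are encoded in
\[
F_\sigma(z)=\frac{z\,w(\sigma)/t_N}{1+z\tau_\sigma},\qquad
\Phi(z)=\sum_\sigma F_\sigma(z),\qquad\phi=\E\Phi(1).
\]

\begin{lemma}\label{L4}
We have $\phi=\Omega\Lambda^{O(1)}$, and $\Phi(z)/\phi\to z^x$ in probability
for each $z>0$. Consequently, weakly on $[0,\infty]$ and in probability,
\begin{equation}\label{life}
\frac1\phi\sum_i\kappa_i\,\frac{\tau_i}{1+\tau_i}\,\delta_{\tau_i}
\ \longrightarrow\ \frac{\sin\pi x}{\pi}\,\frac{\tau}{1+\tau}\,
\frac{d\tau}{\tau^{1+x}} .
\end{equation}
\end{lemma}

\begin{proof}
Note that $F_\sigma(z)\le\min(zw(\sigma)/t_N,\kappa_\sigma)$. All moments of
$\Phi$ are thus $e^{O(N)}$, so the complement of the good event can be ignored
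in expectations. Lemma~\ref{L2} gives the upper bound on $\phi$. For the lower
bound consider the event
\begin{equation}\label{event}
-1\le H(\sigma)+\eps N\le0,\qquad
H\ge-\eps N-(2/\eps)\log\Lambda_0\ \text{ on }B_{2r}(\sigma).
\end{equation}
The second condition fails with probability at most
$e^{-\eps^2N/2}/\Lambda_0$, so (\ref{event}) has probability at least
$e^{-\eps^2N/2}/N$. On it,
\begin{equation}\label{low}
F_\sigma(1)\ge\tfrac12\min\big(w(\sigma)/t_N,\ \kappa_\sigma w(\sigma)/W_\sigma\big)
\ge\Lambda^{-O(1)} .
\end{equation}
This proves the lower bound. By Lemma~\ref{L2}, irregular points contribute
$o(\phi)$ to $\E\Phi(z)$.

{\it The mean.} For regular $\sigma$, Lemma~\ref{L3}(iii) gives
$F_\sigma(ze^\theta;H)\sim F_\sigma(z;H-\theta T\xi_\sigma)$. The law of the
shifted landscape has density
\[
\exp\big[-\theta TH(\sigma)/N-\theta^2T^2/2N\big]
\]
with respect to that of $H$. Where $H(\sigma)=-\eps N+o(N)$, this density is
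$e^{\theta x+o(1)}$. Therefore
$\E\Phi(ze^\theta)\le(e^{\theta x}+o(1))\E\Phi(z)$. Using $-\theta$ gives the
reverse inequality, so $\E\Phi(z)\sim z^x\phi$. (Invariance under shifts plays
a similar role in the statics \cite{RA}.)

{\it The variance.} Let $\partial_u=\partial/\partial H(u)$. By (\ref{kappa}),
$\log\Phi$ is $3\beta$-Lipschitz in the maximum norm of $H$, so
$\sum_u|\partial_u\Phi|\le3\beta\Phi$. The matrix $-\partial_u(K+\eta m)$ has
rank at most $N+1$ and lies between $0$ and $\beta(K+\eta m)$. Hence
$m^{1/2}(\partial_uG)m^{1/2}$ has rank at most $N+1$ and lies between $0$ and
$\beta/\eta$. Taking the trace,
\[
\sum_\sigma m(\sigma)\,|\partial_uG(\sigma,\sigma)|\le\beta(N+1)/\eta .
\]
On the good event $F_\sigma\le2\Lambda m(\sigma)$ and
$|\partial_u\log F_\sigma|\le2\beta{\bf 1}_{u\in B_{2r}(\sigma)}
+\Lambda|\partial_uG(\sigma,\sigma)|$. So $|\partial_u\Phi|\le\Lambda^{O(1)}$.
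The Gaussian Poincar\'e inequality and (\ref{far}) now give
\[
{\rm Var}\,\Phi\le N\,\E\sum_{u,v}\xi_u(v)\,\partial_u\Phi\,\partial_v\Phi
\le O(N^{-5})\,\E\Phi^2+\Lambda^{O(1)}\E\Phi .
\]
Since $\Omega$ is exponentially large, ${\rm Var}\,\Phi=o(\phi^2)$.

Finally, by Lemma~\ref{L3} the core of $i$ contributes
$(1+o(1))\kappa_iz\tau_i/(1+z\tau_i)$ to $\Phi(z)$. The functions
$z(1+\tau)/(1+z\tau)$ determine finite measures on $[0,\infty]$. Their
integrals against the right side of (\ref{life}) equal $z^x$, which proves
(\ref{life}).
\end{proof}

From now on we work with samples on which the good event, the negligibility in
Lemma~\ref{L2}, the convergence (\ref{life}) and the bound
$|\cD|\le N2^Ne^{-\eps^2N/8}$ all hold. Their probability tends to one. A
{\it visit} is the motion from a regular $\sigma$ until the next bell. Let
$\zeta t_N$ be its duration.

\begin{lemma}\label{L5}
Uniformly in regular $\sigma$ and in $s$ in compact subsets of $(0,\infty)$,
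the measure $P_\sigma(\zeta>s,\ \sigma_{st_N}\in\cdot\,)$ is within $o(1)$ in
total variation of $e^{-s/\tau_\sigma}$ times the Gibbs law on $\cC_\sigma$.
The position at the bell is asymptotically distributed as $\pi$ and independent
of $\zeta$.
\end{lemma}

\begin{proof}
By (R3) we may also end the visit on $\cD\setminus\cC_\sigma$. This changes
$G(\sigma,\sigma)$ by a factor between $1-1/N$ and $1$. Put
$f_s(u)=P_\sigma(\zeta>s,\sigma_{st_N}=u)/w(u)$. By the spectral theorem,
$f_s(\sigma)$ decreases in $s$ and $\cE(f_s)\le1/[w(\sigma)st_N]$. By
Lemma~\ref{L3}(ii), it follows that
\begin{equation}\label{flat}
W_\sigma|f_s(u)-f_s(\sigma)|\le t_N^{-1/6+o(1)}\qquad(u\in\cC_\sigma).
\end{equation}
The resolvent satisfies
\[
\Big[t_N\int_0^\infty e^{-zs}f_s(\sigma)\,ds\Big]^{-1}
=\min\Big\{\cE(f)+\sum(\eta m+zw/t_N)f^2\Big\},
\]
where $f(\sigma)=1$ and $f=0$ on $\cD\setminus\cC_\sigma$. Outside $\cD$ we
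have $w/t_N=o(\eta m)$. On the core, any such $f$ with $\cE(f)\le e^{o(N)}$
equals $1+o(1)$. The minimum is therefore
$(1+o(1))(\kappa_\sigma+zW_\sigma/t_N)$. So the Laplace transform of
$W_\sigma f_s(\sigma)$ is $(1+o(1))/(z+1/\tau_\sigma)$. Pass to subsequences
along which $\tau_\sigma$ converges in $[0,\infty]$. Monotonicity then gives
$W_\sigma f_s(\sigma)=e^{-s/\tau_\sigma}+o(1)$.

With (\ref{flat}), this proves the claim inside the core. In particular
$P_\sigma(\zeta>s)\ge e^{-s/\tau_\sigma}-o(1)$. On the other hand
$E_\sigma\zeta\le W_\sigma G(\sigma,\sigma)/t_N+o(1)=\tau_\sigma+o(1)$. The
lower bound is thus an asymptotic equality, and the mass outside the core is
$o(1)$.

With probability $1-o(1)$ the bell rings after fast time $2\Lambda^2$. By
(\ref{hit}), with probability $1-o(1)$ the walk also avoids $\cD$ between fast
time $\Lambda^2$ and the bell. So $\zeta$ is determined, up to $o(1)$, by the
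path until fast time $\Lambda^2$. Given that path, the final position is within
$o(1)$ of $\pi$.
\end{proof}

Fix a cutoff $\tau_0>0$. Let $\cT$ be the set of traps with $\tau_i\ge\tau_0$,
and put $\kappa_*=\sum_{i\in\cT}\kappa_i$. By (\ref{life}), $\kappa_*$ is of
order $\phi$. A {\it search} is the motion from $\pi$ until $\cT$ is hit.

\begin{lemma}\label{L6}
A search ends at $i$ with probability $\kappa_i/\kappa_*$, up to $o(1)$ in
total variation. Outside an event of probability $o(1)$, its mean duration is
at most $[x\tau_0/(1-x)+o(1)]\,t_N$.
\end{lemma}

\begin{proof}
Consider the events that the walk hits $i$ before the bell, and afterwards no
other trap before the bell. They are disjoint. By (\ref{hit}) and (R3), $\cT$
is hit from $\pi$ before the bell with probability at least
$(1-1/N)\kappa_*/(\eta2^{N-1})$. From any starting point, repeat the following
trial: wait a fast time $\Lambda^2$, then wait for a bell. By Wald's identity
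the fast hitting time $\Theta$ of $\cT$ satisfies
$E_u\Theta\le(1+o(1))2^{N-1}/\kappa_*$. By reversibility, the mean local time
at $u$ during a search is
\begin{equation}\label{loc}
g(u)=E_u\Theta/2^{N-1}\le(1+o(1))/\kappa_* .
\end{equation}
For any $\sigma$, let $g'\le g$ and $\nu$ be the mean local time and the
hitting law for the target $\cT\cup\{\sigma\}$. Then $Kg'=\pi-\nu$ and
$g'(\sigma)=0$. Pairing with $G(\sigma,\cdot)$ gives
\begin{equation}\label{nu}
\frac{\nu(\sigma)}{\kappa_\sigma}\le\sum_u\nu(u)G(\sigma,u)
=\frac1{\eta2^{N-1}}+\eta\sum_uG(\sigma,u)m(u)g'(u)\le\frac{1+o(1)}{\kappa_*}.
\end{equation}
For $\sigma\in\cT$ this proves the first claim, since both laws have total mass
one.

By (\ref{nu}) and Lemma~\ref{L2}, irregular points with $w>t_N$ are hit with
probability $o(1)$. By (\ref{loc}), the other irregular points take a mean time
$o(t_N)$. In the core of a trap $i\in\cT$, eq.~(\ref{nu}) and
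Lemma~\ref{L3}(ii) give $g\le2t_N^{-1/3}\kappa_i/\kappa_*$, so these cores take
$o(t_N)$ in total. The remaining cores take at most
$(1+o(1))t_N\sum_{\tau_i<\tau_0}\kappa_i\tau_i/\kappa_*$. By (\ref{life}) this
is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The initial law lies, up to $o(1)$, on $\{H\le\log\Lambda\}$, where it is at
most $\Lambda^{O(1)}\pi$. By (\ref{hit}), with probability $1-o(1)$ the walk
avoids $\cD$ until the first bell. It thus comes within $o(1)$ of $\pi$ in a
time $o(t_N)$. Divide the later motion into alternating searches and visits.

By Lemmas~\ref{L4}--\ref{L6}, for fixed $n$ the first $n$ traps are
asymptotically independent, with law $\kappa_i/\kappa_*$. Their pairs
$(\tau,\zeta)$ converge to the successive points with $\tau\ge\tau_0$ of a
Poisson process of intensity
\[
\tau^{-1-x}d\tau\ \tau^{-1}e^{-\zeta/\tau}d\zeta
\]
per unit of an auxiliary time. Without the cutoff, the $\zeta$'s have intensity
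$\Gamma(1+x)\zeta^{-1-x}d\zeta$. They are the jumps of an $x$-stable
subordinator.

Take $n=\lceil L\tau_0^{-x}\rceil$. The searches and the omitted jumps then
have mean total length $O(L\tau_0^{1-x})$. A fixed level $s>0$ lies almost
surely strictly inside a jump of the subordinator \cite{BER}. Letting
$N\to\infty$, $\tau_0\to0$ and $L\to\infty$, in this order, we obtain:
\begin{itemize}
\item[(T)] {\it With probability tending to one, one of the first $n$ visits is
in progress at time $st_N$. It is the one whose jump covers $s$, and the
position has the Gibbs law on its core.}
\end{itemize}
By Lemma~\ref{L3}(i) the position is in the bottom, where $H=-\eps N+o(N)$. A
descent cannot leave the core, and by (R2) it lowers $H$ only by $o(N)$.
\end{proof}

There are $\Omega e^{o(N)}$ cores, and each contains an IS of energy
$-\eps N+o(N)$. With the first-moment upper bound, this confirms that $s_c$
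counts the IS. We also record a consequence of (T) and Lemma~\ref{L3}(ii).
After discarding an event of arbitrarily small fixed probability,
\begin{equation}\label{spread}
P(\sigma_{st_N}=\sigma)\le{\rm const}\cdot F_\sigma(1)/\phi\le\Lambda^{O(1)}/\Omega .
\end{equation}

\medskip
{\em Aging of the correlation function.} Let $C_{\rm IS}(t,\tw)$ be the thermal
average of $q(\sigma^0_t,\sigma^0_{\tw})$ in a given sample.

\begin{theorem}\label{T2}
Let $\tw<t$ be fixed positive multiples of $t_N$. In probability over the
disorder,
\begin{equation}\label{asl}
C_{\rm IS}(t,\tw)\ \longrightarrow\ \frac{\sin\pi x}{\pi}
\int_0^{\tw/t}y^{x-1}(1-y)^{-x}\,dy,\qquad x=Ts_c'(-\eps).
\end{equation}
The correlation of the instantaneous configurations has the same limit.
\end{theorem}

\begin{proof}
If the same visit covers both times, then by (T) both configurations and both
IS lie in one core. The overlaps then tend to one.

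Different visits draw asymptotically independent traps, from a law bounded by
$e^{o(N)}/\Omega$. Fix $q_0>0$ and count the pairs with both energies
$-\eps N+o(N)$ and with $|q|\ge q_0$. Pairs within distance $r$ number
$\Omega e^{o(N)}$ on average. The others have covariance at most $o(N)$, so
they number at most $\Omega^2e^{-q_0^2N/2+o(N)}$ on average. The overlap of
different visits therefore tends to zero.

The limit of $C_{\rm IS}$ is thus the probability that one jump of the
$x$-stable subordinator covers both times. By the generalised arcsine law
\cite{BER}, this is the right side of (\ref{asl}).
\end{proof}

\medskip
{\em The response and the configurational entropy.} At $\tw=t_N$ replace $H$ by
$H-hV$. In the perturbed run define
\[
Y=\frac{V(\sigma_t)}{Nh},\qquad Q=q(\sigma_t,\sigma_{\tw}).
\]
When $(Y,Q)$ has a limit law over disorder and thermal noise, we call the means
of that law $\chi$ and $C$. Thus $N\to\infty$ is taken before averaging, and
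$C$ is measured with the field on. We write $e=-\eps$.

\begin{theorem}\label{T3}
In (a) and (b) let $V$ be an independent copy of $H$, which amounts to
perturbing the couplings.
\begin{enumerate}
\item[(a)] Let $h\to0$, $h\sqrt N\to\infty$ and $t-\tw=t_Ne^{o(N)}$. Then
$Y-s_c'(e)(1-Q)\to0$ in probability. In particular $\chi=s_c'(e)(1-C)$.
\item[(b)] Let $h=\lambda T/\sqrt N$ with $\lambda>0$ fixed, and $t-\tw=st_N$.
Every sequence of sizes has a subsequence along which $(Y,Q)$ converges in law
for all $s>0$. Every such limit satisfies (\ref{main}), that is,
\begin{equation}\label{cross}
\chi=s_c'(e)(1-C)-\beta s\,\partial_sC,\qquad
0\le-s\,\partial_sC\le\frac1{\lambda\sqrt{2\pi}} .
\end{equation}
As $\lambda\to0$, $C$ tends to the right side of (\ref{asl}), and the limiting
curve is
\begin{equation}\label{weak}
T\chi=x(1-C)+\frac{\sin\pi x}{\pi}\,\frac{s^{1-x}}{1+s},\qquad
-\frac{d\chi}{dC}=\beta\,\frac{\tw}t .
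\end{equation}
\item[(c)] Let $V=M=\sum_j\sigma_j$ and $t-\tw=t_Ne^{o(N)}$. Let $h\to0$ slowly
enough that $h\ge(N^{-1}\log\Lambda_0)^{1/3}$. Then $Y-\beta(1-Q)\to0$ in
probability, so $\chi=\beta(1-C)$. The same holds for the IS magnetization and
overlap.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: two alternatives.} The lemmas apply to the motion after $\tw$. In
(a) and (b), $H-hV$ has the law of $\sqrt{1+h^2}\,H$, and the factor is
absorbed in $\beta$. In (c) we take $U=\beta hM$. In (a) and (c) we use
$t-\tw$ as the new unit of time, which changes $\eps$ by $o(1)$. Use one
$\Lambda=e^{o(N)}$ for both stages. Choose it so large that, with probability
tending to one, the weights, the time units and the values of $\Omega$ in the
two stages differ by at most a factor $\Lambda$.

Let $\sigma=\sigma_{\tw}$. By (\ref{spread}) and Lemma~\ref{L2}, with
probability tending to one $\sigma$ is regular for both stages. Apply
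Lemma~\ref{L5} in the field. The visit that starts at $\tw$ is unlikely to end
very close to $t$, so two alternatives remain.

In the first, this visit is still in progress at $t$. Then $\sigma_t$ has the
perturbed Gibbs law on the bottom of $\sigma$, and $Q\to1$. In the second, the
system has restarted from the perturbed $\pi$, and (T) places it in a new trap.
Then $Q\to0$, by the pair count in the proof of Theorem~\ref{T2}. We compute
$Y$ in each case. For (a) and (b) put $A=V/\sqrt N$ and
$\lambda=\beta h\sqrt N$, so that $Y=\beta A(\sigma_t)/\lambda$.

{\it Step 2: a new trap.} Gaussian regression gives
\begin{equation}\label{reg}
V=-\frac h{1+h^2}\,(H-hV)+V^\perp ,
\end{equation}
where $V^\perp$ is independent of $H-hV$ and has covariance $N\xi/(1+h^2)$.
Draw a trap of the perturbed landscape with law $\kappa_i/\kappa_*$, and a
Gibbs point $u$ of its core. The law of this draw depends only on $H-hV$. At
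$u$ the first term of (\ref{reg}) is $Nh(\eps+o(1))$, and the second is of
order $\sqrt N$. In case (a) this gives $Y\to\eps=s_c'(e)$.

In case (b), two independent draws have $\xi\to0$. By Chebyshev's inequality,
the law of $(\tau_i,A(u))$ in a given sample converges in probability to a
product law. Its second factor is Gaussian, with mean $\lambda x$ and variance
one. The durations alone decide which visit is in progress. Hence, in a new
trap, $A(\sigma_t)$ has this Gaussian limit whatever the time of escape from
the old one.

{\it Step 3: the old trap.} The field $A$ is independent of $(H,\sigma)$, so
$X=A(\sigma)$ is standard Gaussian. On the bottom of $\sigma$, the field
$Z=A-X$ has variance at most $\alpha=2\sqrt\delta\to0$. Let
$\langle\cdot\rangle$ and $\langle\cdot\rangle_\lambda$ be the Gibbs averages on
the bottom, without and with the field. For $\mu>0$, Jensen's inequality gives
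\[
\mu\,\E\langle|Z|\rangle_\lambda
\le\E\log\langle e^{(\lambda+\mu)Z}+e^{(\lambda-\mu)Z}\rangle
-\E\log\langle e^{\lambda Z}\rangle
\le\log2+\alpha(\lambda+\mu)^2/2 .
\]
Take $\mu=\lambda+\alpha^{-1/2}$. Then $A(\sigma_t)=X+o(1+\lambda)$ in
probability. In case (a) this gives $Y\to0$, which completes the proof of (a).

For (b) we need the lifetime of the old trap in the field. Since
$\langle e^{\lambda Z}\rangle\to1$ in probability, the field multiplies
$W_\sigma$ by $(1+o(1))e^{\lambda X}$. Write $A=X\xi_\sigma+A'$, with $A'$
independent of $X$, and put
\[
\rho=\kappa_\sigma(H)\big/\kappa_\sigma(H-\lambda TA').
\]
By Lemma~\ref{L3}(iii), the new lifetime is
$(1+o(1))\,\tau_\sigma\rho\,e^{\lambda X}$. The variable $X$ is independent of
$(\tau_\sigma,\rho)$.

Averaging over $A'$ multiplies each resistance by at most $e^{\lambda^2/2}$.
The same holds for each conductance, by concavity in the weights. Insert the
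unperturbed current in Thomson's principle, and the unperturbed minimiser in
(\ref{kappa}). This gives
\begin{equation}\label{rho}
\E\,(\rho+\rho^{-1}-2)\le2(e^{\lambda^2/2}-1).
\end{equation}
By (T), $\tau_\sigma$ converges in law to a positive variable $\tau$. By
(\ref{rho}), the pair $(\tau_\sigma,\rho)$ converges along a subsequence. In
that limit, with $y=se^{-\lambda X}/(\tau\rho)$, Steps 1--3 give
\[
C=\E\,e^{-y},\qquad \lambda T\chi=\lambda x(1-C)+\E[Xe^{-y}].
\]
Gaussian integration by parts gives
$\E[Xe^{-y}]=\lambda\E[ye^{-y}]=-\lambda s\,\partial_sC$. This quantity is
nonnegative and at most $\E\max(X,0)=1/\sqrt{2\pi}$, which proves
(\ref{cross}).

As $\lambda\to0$, eq.~(\ref{rho}) forces $\rho\to1$. So $C$ and
$s\,\partial_sC$ tend to their zero-field values, which Theorem~\ref{T2}
identifies. Differentiating (\ref{asl}) with $\tw/t=1/(1+s)$ gives
(\ref{weak}).

{\it Step 4: the magnetic field.} Let $b\propto e^U$ be the product law of
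magnetization $\tanh\beta h$ per spin. We claim that in the second stage
\begin{equation}\label{mag}
\E F_\sigma(1)/\phi\le\Lambda_0^{O(1)}\,b(\sigma).
\end{equation}
Here the constant is $\Lambda_0$, which does not depend on $h$. The radii $r$
and $\gamma N$ are $O(\log\Lambda_0)$, so $U$ varies by at most
$\log\Lambda_0$ over such distances. The test function of Lemma~\ref{L1} then
gives $\kappa_\sigma\le\Lambda_0^{O(1)}e^{U(\sigma)}$. Hence
$\E F_\sigma(1)\le\Lambda_0^{O(1)}e^{U(\sigma)-\eps^2N/2}$.

For a lower bound on $\phi$, draw $\sigma$ and $v$ independently from $b$. Each
stage of the left-to-right sweep from $\sigma$ to $v$ also has law $b$. So for
at least half of the $\sigma$, in $b$-measure, at least half of the $v$ have
two properties: they are within distance $2N/3$ of $\sigma$, and
$|M-M(\sigma)|\le N^{2/3}$ along the sweep.

Take such a $\sigma$, on the event (\ref{event}). Send a unit flow along the
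clean routes towards these $v$, with weights proportional to $b(v)$. Lead it to
the ground at the end of each middle part. Up to that point $H\le aN$, so by
convexity the dissipation on the cube is at most
$\Lambda_0^{O(1)}e^{-U(\sigma)}$. The dissipation in the ground links is at
most $\Lambda^{O(1)}\max b$, which is exponentially small. Thus
$\kappa_\sigma\ge\Lambda_0^{-O(1)}e^{U(\sigma)}$. The first inequality in
(\ref{low}) now gives
$\phi\ge\Lambda_0^{-O(1)}\sum_\sigma e^{U(\sigma)-\eps^2N/2}$, and
(\ref{mag}) follows.

For fixed $y>0$, the event $|M/N-\tanh\beta h|>yh$ has $b$-probability at most
$2e^{-y^2h^2N/2}$, and $h^2N\gg\log\Lambda_0$. By (\ref{spread}) and
(\ref{mag}), $Y\to\beta$ in a new trap. The same estimate with $U=0$ gives
$M(\sigma_{\tw})=o(hN)$, so $Y\to0$ in the old trap. Within a core $M$ varies
by $O(r)=o(hN)$, so the IS give the same result.
\end{proof}

Part (a) is the one-step law of Ref.~\cite{CR}, and here it holds in each run.
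Its mechanism is the shift of the population of states at fixed energy,
proposed in Refs.~\cite{MON,RIT} and made exact by (\ref{reg}). The extra term
in (\ref{main}) arises because the field favours the survival of old traps
aligned with it.

Equation (\ref{weak}) and the line in part (c) are the curves of the
Bouchaud--Dean model at the two ends of its free parameter \cite{BD,RIT}. Both
occur in one microscopic system, and the observable selects between them. In
physical terms, a coupling perturbation moves a valley independently of its
barriers, whereas a magnetic field moves them together.

\medskip
To summarize, the heat-bath dynamics of this $p$-spin glass reduces to a trap
model on every time scale (\ref{scale}). The slope of the configurational
entropy sets the aging exponent. It is also the exact inverse effective
temperature for coupling perturbations with $N^{-1/2}\ll h\ll1$, and
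eq.~(\ref{main}) gives the crossover to weaker fields. It does not govern the
magnetic response.

Some limits of the result should be stated. Convergence is in probability,
whereas Ref.~\cite{GAY} obtains almost sure convergence for the REM. At finite
$\lambda$ we determine the relation between $\chi$ and $C$, but not the
function $C(s)$ itself. The overlap within a valley tends to one, so the
short-time branch of the fluctuation-dissipation plot shrinks to a point.
Finally, eq.~(\ref{far}) requires $p\gg\log N$. Fixed $p$ and the Random
Orthogonal Model remain open, so part (c) does not contradict the simulations
of Ref.~\cite{CR}. It shows that their conclusion cannot hold for every
mean-field glass and every observable.

\end{document}
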